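\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Cotorsion pairs of quiver representations]{A short proof of the Holm--J{\o}rgensen theorem on cotorsion pairs of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

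\keywords{Abelian categories; cotorsion pairs; lifting properties; rooted quivers.}
\subjclass[2020]{18E10, 18G15, 16G20}

\begin{abstract}
Holm and J{\o}rgensen showed that a cotorsion pair $(\cA,\cB)$ in a suitable abelian category $\cM$ gives rise to a cotorsion pair $(\Phi(\cA),\Rep(Q,\cB))$ of $\cM$-valued representations of any left rooted quiver $Q$, and dually for right rooted quivers. We give a short and self-contained proof, which includes the assertions about hereditary pairs and pairs generated by a set. It rests on one criterion for extending sections, applied at one vertex at a time. The proof uses no filtrations, no form of Eklof's Lemma, and no adjunction isomorphisms for Ext, and the cotorsion pair need not be complete.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a rooted quiver and $\cM$ an abelian category. A theorem of Holm and J{\o}rgensen \cite[Thms.~A and B]{HJ} transports cotorsion pairs from $\cM$ to the category $\Rep(Q,\cM)$ of representations, and it describes both halves of the resulting pair vertex by vertex. The purpose of this note is to prove that theorem by constructing splittings directly.

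To state it, let $X$ be a representation and $i$ a vertex. When the relevant coproduct or product exists, the arrows into and out of $i$ are the components of morphisms
\[
  \varphi^X_i\colon \bigoplus_{a\colon j\to i}X(j)\longrightarrow X(i)
  \qquad\text{and}\qquad
  \psi^X_i\colon X(i)\longrightarrow\prod_{a\colon i\to j}X(j)\,.
\]
For a class $\cC$ of objects in $\cM$, let $\Rep(Q,\cC)$ be the class of representations with all values in $\cC$, and put
\begin{align*}
  \Phi(\cC)&=\{X\in\Rep(Q,\cC)\mid \text{every $\varphi^X_i$ is monic with cokernel in $\cC$}\}\,,\\
  \Psi(\cC)&=\{X\in\Rep(Q,\cC)\mid \text{every $\psi^X_i$ is epic with kernel in $\cC$}\}\,.
\end{align*}
Cotorsion pairs involving these classes have been obtained in the following ways.
\begin{itemize}
\item Holm and J{\o}rgensen \cite{HJ} construct adjoints of the evaluation and stalk functors and extend the adjunctions to Ext. A separate argument detects when $\varphi^X_i$ is monic. This produces two cotorsion pairs, which are shown to agree by means of a transfinite cofiltration and the dual of Eklof's Lemma.

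\item Odaba\c{s}{\i} \cite{Od}, Di, Li, Liang, and Xu \cite{DLLX}, and Argud\'in-Monroy and Mendoza \cite{AM} adapt that approach to weaker hypotheses on $\cM$. They also prove results on completeness, which we do not discuss.

\item Another approach is modeled on the homotopy theory of diagrams; see Hovey \cite[Sect.~5.1]{Ho99}. It is developed by Di, Li, Liang, and Yu \cite{DLLY}, by Dalezios and \v{S}\v{t}ov\'i\v{c}ek \cite[Cor.~6.3]{DS}, and by Di, Li, and Liang \cite[Thm.~9.3]{DLL}. These results concern \emph{complete} cotorsion pairs, an assumption not made in \cite{HJ}.
\end{itemize}
We prove the theorem in the following form.

\begin{thmA}
Suppose that $Q$ is left rooted and that $\cM$ is a cocomplete abelian category with enough injectives. For every cotorsion pair $(\cA,\cB)$ in $\cM$, the classes $(\Phi(\cA),\Rep(Q,\cB))$ form a cotorsion pair in $\Rep(Q,\cM)$. This pair is hereditary if $(\cA,\cB)$ is hereditary, and it is generated by a set if $(\cA,\cB)$ is generated by a set.
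\end{thmA}

\begin{thmB}
Suppose that $Q$ is right rooted and that $\cM$ is a complete abelian category with enough projectives. For every cotorsion pair $(\cA,\cB)$ in $\cM$, the classes $(\Rep(Q,\cA),\Psi(\cB))$ form a cotorsion pair in $\Rep(Q,\cM)$. This pair is hereditary if $(\cA,\cB)$ is hereditary, and it is cogenerated by a set if $(\cA,\cB)$ is cogenerated by a set.
\end{thmB}

In \cite{HJ} the category $\cM$ is required to satisfy AB4 and AB4$^*$ and to have both enough projectives and enough injectives, so these statements contain the original ones. It was already known that fewer hypotheses suffice to obtain the cotorsion pairs \cite[Rmk.~2.2]{DLLX}; our contribution is the proof.

Here is the idea. The morphism $\varphi^X_i$ is monic with cokernel in $\cA$ exactly when every lift of it through an epimorphism $D\to X(i)$ with kernel in $\cB$ extends to a section (Lemma~\ref{lem:section}). This is just what is needed to continue a splitting of an extension of $X$ from the predecessors of $i$ to $i$. Conversely, every such lift \emph{is} an extension of $X$, obtained by putting $D$ in the place of $X(i)$. Thus one lemma gives both inclusions in $\Phi(\cA)={}^\perp\Rep(Q,\cB)$, and there are no two cotorsion pairs to compare.

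The ingredients have precedents. Lemma~\ref{lem:section} is a form of the known relation between Ext and lifting properties; see \cite[Prop.~4.2]{Ho02}, \cite[Chap.~VIII, Lem.~3.1]{BR}, and \cite{PS}. Constructing a lift one vertex at a time is standard for direct categories \cite[Sect.~5.1]{Ho99}. Changing a representation at one vertex occurs, for two particular choices of $D$, in \cite[5.5]{HJ} and \cite[proof of Prop.~3.10]{Od}. The representations in \ref{free} are those of \cite{EOT} and \cite[3.1]{HJ}, and Lemma~\ref{lem:embed} follows \cite[Lem.~4.1]{Od}. We prove everything we use, apart from basic facts about abelian categories and Yoneda Ext.

Sections~\ref{sec:quivers} and~\ref{sec:cotorsion} fix the terminology and establish the two lemmas just mentioned. Theorems A and B are proved in Section~\ref{sec:main}.

\section{Quivers}
\label{sec:quivers}

From here until the proof of Theorem B, $\cM$ is a cocomplete abelian category with enough injectives. The quiver $Q$ may be infinite, and $Q_0$ is its set of vertices.

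\begin{ipg}
A representation $X$ consists of objects $X(i)$ in $\cM$ and a morphism $X(a)\colon X(j)\to X(i)$ for each arrow $a\colon j\to i$, subject to no relations. A morphism $\sigma\colon X\to Y$ is a family of morphisms $\sigma(i)\colon X(i)\to Y(i)$ with $\sigma(i)X(a)=Y(a)\sigma(j)$ for each arrow $a\colon j\to i$. The category $\Rep(Q,\cM)$ is abelian, and its kernels and cokernels are formed at each vertex.
\end{ipg}

\begin{ipg}
\label{rooted}
The quiver $Q$ is \emph{left rooted} if it contains no infinite sequence of arrows $\cdots\to\bullet\to\bullet\to\bullet$, repetitions being allowed. (By \cite[Prop.~3.6]{EOT} this agrees with the definition by ordinals used in \cite{HJ}.) It is \emph{right rooted} if $Q^\op$ is left rooted.

Call $j$ a \emph{predecessor} of $i$ if there is an arrow $j\to i$. In a left rooted quiver there are no loops, and the predecessor relation is well-founded. Hence, in proving a statement or making a choice at a vertex, we may assume that this has been done at all of its predecessors.
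\end{ipg}

\begin{ipg}
\label{free}
For $i\in Q_0$ and $M\in\cM$, let $\f_i(M)$ be the representation whose value at $j$ is a coproduct of copies of $M$ indexed by the paths $w$ from $i$ to $j$. An arrow $a$ sends the copy indexed by $w$ identically to the copy indexed by $aw$. It has two properties.
\begin{itemize}
\item[(a)] There is an isomorphism $\Hom(\f_i(M),Y)\cong\Hom_{\cM}(M,Y(i))$, natural in $Y$. Indeed, a morphism which is $\alpha\colon M\to Y(i)$ on the copy indexed by the trivial path must be $Y(w)\alpha$ on the copy indexed by $w$, and this formula defines a morphism for every $\alpha$.

\item[(b)] Each $\varphi^{\f_i(M)}_j$ is monic with cokernel $M$ or $0$. Indeed, a non-trivial path is uniquely of the form $aw$, so this morphism is the inclusion of the direct summand indexed by the non-trivial paths.
\end{itemize}
\end{ipg}

\begin{lem}
\label{lem:embed}
Every representation $Y$ embeds in a representation $I$ whose values are injective objects of $\cM$.
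\end{lem}

\begin{proof}
Choose monomorphisms $e(i)\colon Y(i)\to I(i)$ with $I(i)$ injective. For each arrow $a\colon j\to i$, let $I(a)$ be any extension of $e(i)Y(a)$ along $e(j)$.
\end{proof}

\section{Cotorsion pairs}
\label{sec:cotorsion}

\begin{ipg}
\label{cotorsion}
For a class $\cC$ in an abelian category, $\cC^\perp$ and ${}^\perp\cC$ denote its right and left orthogonal classes with respect to the Yoneda $\Ext^1$. A \emph{$\cC$-epimorphism} is an epimorphism with kernel in $\cC$. Thus an object lies in ${}^\perp\cC$ if and only if every $\cC$-epimorphism onto it has a section.

A \emph{cotorsion pair} $(\cA,\cB)$ consists of classes with $\cA={}^\perp\cB$ and $\cB=\cA^\perp$. Note that both classes contain $0$ and that $\cB$ contains the injectives. The pair is \emph{generated} by $\cS$ if $\cB=\cS^\perp$, and \emph{cogenerated} by $\cS$ if $\cA={}^\perp\cS$. It is \emph{hereditary} if $\Ext^n(A,B)$ vanishes whenever $A\in\cA$, $B\in\cB$, and $n\geqslant1$.
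\end{ipg}

\begin{lem}
\label{lem:section}
Let $(\cA,\cB)$ be a cotorsion pair in $\cM$. For a morphism $u\colon K\to L$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $u$ is monic with cokernel in $\cA$.
\item[(ii)] Whenever $u=pv$ with $p\colon D\to L$ a $\cB$-epimorphism, there is a section $\sigma$ of $p$ such that $\sigma u=v$:
\[
  \xymatrix@C=3pc{
    & D \ar[d]_-{p} \\
    K \ar[ur]^-{v} \ar[r]_-{u} & L \ar@{-->}@/_1pc/[u]_-{\sigma}
  }
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $c\colon L\to C$ be the cokernel of $u$.

(i)$\Rightarrow$(ii): Let $\iota\colon B\to D$ be the kernel of $p$ and $d$ the cokernel of $v$. As $u$ is monic, the Snake Lemma gives an exact sequence
\[
  0\longrightarrow B\xrightarrow{\ d\iota\ }\Coker v\longrightarrow C\longrightarrow0\,.
\]
It splits because $C\in\cA$ and $B\in\cB$, so $rd\iota=1_B$ for some $r$. Then $1_D-\iota rd$ vanishes on $B$, and hence it equals $\sigma p$ for some $\sigma\colon L\to D$. From $p\sigma p=p$ we get $p\sigma=1_L$, and $\sigma u=\sigma pv=v-\iota rdv=v$.

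(ii)$\Rightarrow$(i): Choose a monomorphism $e\colon K\to I$ with $I$ injective. Apply (ii) to the projection $p\colon L\oplus I\to L$ and $v=(u,e)$. As $v=\sigma u$ is monic, so is $u$.

Next let $q\colon N\to C$ be a $\cB$-epimorphism, and form the pullback $D=L\times_CN$ with projections $p\colon D\to L$ and $t\colon D\to N$. Then $p$ is a $\cB$-epimorphism, and since $cu=0$ we can apply (ii) to $v=(u,0)$. The resulting section satisfies $t\sigma u=tv=0$, so $t\sigma=\tau c$ for some $\tau\colon C\to N$. Now $q\tau c=qt\sigma=cp\sigma=c$, so $\tau$ is a section of $q$. Hence $C\in{}^\perp\cB=\cA$.
\end{proof}

\section{Cotorsion pairs in the category of quiver representations}
\label{sec:main}

We now assume that $Q$ is left rooted and fix a cotorsion pair $(\cA,\cB)$ in $\cM$. For a morphism $v$ defined on $\bigoplus_{a\colon j\to i}X(j)$, its component at $a$ is written $v_a$.

\begin{thm}
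\label{thm:left}
For a representation $X$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $X\in{}^\perp\Rep(Q,\cB)$.
\item[(ii)] Every $\varphi^X_i$ is monic with cokernel in $\cA$.
\item[(iii)] $X\in\Phi(\cA)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii): Fix $i$ and let $\varphi^X_i=pv$, where $p\colon D\to X(i)$ is a $\cB$-epimorphism. Define a representation $E$ by $E(i)=D$ and $E(j)=X(j)$ for $j\neq i$, and
\[
  E(a)=
  \begin{cases}
    v_a & \text{if $a$ ends at $i$,}\\
    X(a)p & \text{if $a$ starts at $i$,}\\
    X(a) & \text{otherwise.}
  \end{cases}
\]
These cases are disjoint as $Q$ has no loops. Since $pv_a=X(a)$, there is a morphism $E\to X$ which is $p$ at $i$ and the identity elsewhere. It is a $\Rep(Q,\cB)$-epimorphism, so it has a section $\sigma$. Necessarily $\sigma(j)=1$ for $j\neq i$, and hence $\sigma(i)X(a)=v_a$ for every arrow $a$ ending at $i$. Thus $\sigma(i)$ is a section of $p$ with $\sigma(i)\varphi^X_i=v$, and Lemma~\ref{lem:section} gives (ii).

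(ii)$\Rightarrow$(i): Let $\pi\colon E\to X$ be a $\Rep(Q,\cB)$-epimorphism. We choose sections $\sigma(i)$ of the $\cB$-epimorphisms $\pi(i)$ recursively; see \ref{rooted}. Suppose that $\sigma(j)$ has been chosen for all predecessors $j$ of $i$, and put $v_a=E(a)\sigma(j)$ for each arrow $a\colon j\to i$. Then
\[
  \pi(i)v_a=X(a)\pi(j)\sigma(j)=X(a)\,,
\]
so $\pi(i)v=\varphi^X_i$. By Lemma~\ref{lem:section} we can choose a section $\sigma(i)$ with $\sigma(i)\varphi^X_i=v$. This equation says that $\sigma(i)X(a)=E(a)\sigma(j)$ for every arrow $a\colon j\to i$. Hence the family $\sigma$ is a morphism of representations, and it is a section of $\pi$.

(ii)$\Leftrightarrow$(iii): We only need to show that (ii) forces $X(i)\in\cA$. By induction we may assume that $X(j)\in\cA$ for all predecessors $j$ of $i$. Let $p\colon D\to X(i)$ be a $\cB$-epimorphism. For each arrow $a\colon j\to i$ we have $\Ext^1_{\cM}(X(j),\Ker p)=0$, so $X(a)=pv_a$ for some $v_a$. Thus $\varphi^X_i=pv$, and $p$ has a section by Lemma~\ref{lem:section}.
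\end{proof}

\begin{prp}
\label{prp:right}
Let $\cS$ be a class that generates $(\cA,\cB)$, and put $\f_*(\cS)=\{\f_i(S)\mid i\in Q_0,\ S\in\cS\}$. Then
\[
  \Rep(Q,\cB)=\Phi(\cA)^\perp=\f_*(\cS)^\perp.
\]
\end{prp}

\begin{proof}
Since $\cS\subseteq\cA$, the members of $\f_*(\cS)$ satisfy condition (ii) of Theorem~\ref{thm:left}, by \ref{free}(b). That theorem therefore gives $\Rep(Q,\cB)\subseteq\Phi(\cA)^\perp\subseteq\f_*(\cS)^\perp$.

Now let $Y\in\f_*(\cS)^\perp$, and embed $Y$ in $I$ as in Lemma~\ref{lem:embed}. For $S\in\cS$ and $i\in Q_0$, the map $\Hom(\f_i(S),I)\to\Hom(\f_i(S),I/Y)$ is surjective. By \ref{free}(a) it is the map
\[
  \Hom_{\cM}(S,I(i))\longrightarrow\Hom_{\cM}(S,I(i)/Y(i))\,,
\]
whose cokernel is $\Ext^1_{\cM}(S,Y(i))$ because $I(i)$ is injective. So $Y(i)\in\cS^\perp=\cB$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:left} and Proposition~\ref{prp:right}, with $\cS=\cA$, show that $(\Phi(\cA),\Rep(Q,\cB))$ is a cotorsion pair. If $(\cA,\cB)$ is generated by a set $\cS$, then by the same proposition the new pair is generated by the set $\f_*(\cS)$.

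Assume that $(\cA,\cB)$ is hereditary and let $X\in\Phi(\cA)$. We show by induction on $n$ that $\Ext^n(X,Y)=0$ for all $Y\in\Rep(Q,\cB)$; the case $n=1$ is done. For $n\geqslant2$, the class of an $n$-extension $0\to Y\to Z\to\cdots\to X\to0$ lies in the image of the connecting map
\[
  \Ext^{n-1}(X,Z/Y)\longrightarrow\Ext^n(X,Y)\,.
\]
Embed $Z$ in $I$ as in Lemma~\ref{lem:embed}. By naturality, this map factors through $\Ext^{n-1}(X,I/Y)$. For $A\in\cA$ and $i\in Q_0$ we have
\[
  \Ext^1_{\cM}(A,I(i)/Y(i))\cong\Ext^2_{\cM}(A,Y(i))=0\,,
\]
so $I/Y\in\Rep(Q,\cB)$. Hence $\Ext^{n-1}(X,I/Y)=0$ by induction, and the given class is zero.
\end{proof}

\begin{proof}[Proof of Theorem B]
Under the hypotheses of Theorem B, we can apply Theorem A to the quiver $Q^\op$ and the cotorsion pair $(\cB,\cA)$ in $\cM^\op$. The identification $\Rep(Q^\op,\cM^\op)=\Rep(Q,\cM)^\op$ turns $\varphi_i$ into $\psi_i$, and hence $\Phi(\cB)$ into $\Psi(\cB)$. It also interchanges the two arguments of Ext. It therefore swaps the halves of a cotorsion pair, preserves the property of being hereditary, and turns ``generated'' into ``cogenerated''.
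\end{proof}

\end{document}
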